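\documentclass{amsart}

\usepackage{amsfonts, amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\uu}{\tilde{u}}
\newcommand{\vv}{\tilde{v}}
\newcommand{\e}{\epsilon}
\newcommand{\g}{\mathring{\gamma}}
\newcommand{\so}{\mathring{\sigma}}
\newcommand{\Mz}{$(\mathbf{M}_0)$}
\newcommand{\Mp}{$(\mathbf{M}_+)$}
\newcommand{\Pd}{$(\mathbf{P}_d)$}
\newcommand{\Pb}{$(\mathbf{P}_b)$}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of unique continuation from infinity]{A short proof of unique continuation\\ from infinity for linear waves}
\author{Claude}
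\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Alexakis, Schlue and Shao on unique continuation from null infinity.
It covers perturbations of Minkowski space-time and space-times of positive mass, with decaying or merely bounded potentials.
Once the equation is divided by a suitable function and the volume density is adjusted, the Carleman estimate follows from one multiplier identity in which every term is nonnegative.
No conformal inversion, curvature computation or zero-order multiplier is needed, and a hypothesis on second derivatives of the mass is removed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We give a short proof that a linear wave which decays fast enough towards suitable portions of past and future null infinity must vanish near those portions.
The equation is
\begin{equation} \label{wave}
\Box_g \phi + a^\alpha \partial_\alpha \phi + V \phi = 0,
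\end{equation}
on an asymptotically flat Lorentzian manifold of dimension $n+1 \geq 3$.
The result is due to Alexakis, Schlue and Shao \cite{ASS}, who proved it for two classes of metrics and two classes of lower-order terms.
We prove all four versions together, without appeal to any earlier unique continuation theorem or Carleman estimate.

\subsection{Unique Continuation from Infinity}

Across a time-like hypersurface, uniqueness for \eqref{wave} holds under H\"ormander's pseudo-convexity condition \cite[Ch.~28]{Hor4}, and it can fail without that condition \cite{Ali}.
At null infinity the pseudo-convexity degenerates, so the local theory does not apply.
The closest classical results concern elliptic equations near infinity \cite{Kato, Mesh}; the exponent $4/3$ below goes back to Meshkov \cite{Mesh}.

The proof in \cite{ASS} passes to a conformally inverted metric and derives a Carleman estimate there by the energy current method of Ionescu and Klainerman \cite{IK}.
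The hypotheses of that estimate are then checked by computing Christoffel symbols, a Hessian in an adapted orthonormal frame, and the change in scalar curvature.
Alexakis and Schlue \cite{ASch} translated the estimate back to the physical metric and applied it to time-periodic vacuum space-times.
Related estimates on exact Minkowski space-time appear in \cite{ASh, Shao, Yu}.
We know of no other proof of the theorems of \cite{ASS} in their full generality.

\subsection{Sources of the Argument}

From \cite{ASS} we take the foliation by hyperboloids, the weights (up to inessential changes), and the observation that positive mass acts through the logarithmic gap between the tortoise coordinate and the area radius.
The other tools are borrowed from elliptic theory.
Logarithmic polar coordinates with an exponentially convexified weight are used in \cite{Hor83}.
Rescaling a metric so that the radial function has a unit gradient goes back to Aronszajn, Krzywicki and Szarski \cite{AKS}.
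Testing a conjugated equation against its radial derivative is the method of Rellich and Kato; see \cite{Kato}.
Our contribution is to show that these tools, with the right volume density, reduce the whole problem to the identity \eqref{identity}.

\section{Results and Discussion} \label{sec:results}

We use coordinates $(u,v,y)$, with $y \in \Sph^{n-1}$.
Indices $A,B$ refer to a fixed finite atlas of the sphere, in which the round metric $\g_{AB}$, its inverse and its first derivatives are bounded.
Given $\e \geq 0$, set
\[
\uu := \e - u, \qquad \vv := \e + v, \qquad r_* := v-u, \qquad f := (\uu\vv)^{-1},
\]
and let $\mc{D}_\omega := \{ \uu > 0,\ \vv > 0,\ f < \omega \}$.
A $\mc{C}^1$-function $\varphi$ belongs to $\mc{S}^\delta_k$, the class called $\mc{O}^\delta_1(r_*^{-k})$ in \cite{ASS}, if
\[
|\varphi|,\ |\partial_A \varphi| \leq \delta r_*^{-k}, \qquad |\partial_u \varphi|,\ |\partial_v \varphi| \leq k \delta r_*^{-k-1}.
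\]
All our metrics have the form
\begin{equation} \label{metric}
\begin{gathered}
g = -4K \, \ud u \ud v + r^2 \gamma_{AB} \ud y^A \ud y^B + \mu \, \ud u^2 + \nu \, \ud v^2 + (c_{Au} \ud u + c_{Av} \ud v) \ud y^A, \\
\gamma_{AB} - \g_{AB},\ c_{Au},\ c_{Av} \in \mc{S}^\delta_1, \qquad \mu,\ \nu \in \mc{S}^\delta_3.
\end{gathered}
\end{equation}

There are two sets of hypotheses on the lower-order terms and the solution.
In both, $|\partial \phi|^2$ is the sum of the squares of $\partial_u \phi$, $\partial_v \phi$ and the $\partial_A \phi$.
\begin{itemize}
\item[\Pd] \emph{Decaying potential.} For some $\eta > 0$,
\[
\vv |a^u| + \uu |a^v| + r f^{-\frac12} \sum_A |a^A| \lesssim r^{-\frac12}, \qquad |V| \lesssim f^{1+\eta},
\]
and $\int_{\mc{D}_\omega} (\phi^2 + |\partial\phi|^2) \, r^N \, \ud V_g < \infty$ for every $N \in \mathbb{N}$.

\item[\Pb] \emph{Bounded potential.} We have
\[
\vv |a^u| + \uu |a^v| + r f^{-\frac12} \sum_A |a^A| \lesssim f^{-\frac13} r^{-\frac12}, \qquad |V| \lesssim 1,
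\]
and $\int_{\mc{D}_\omega} (\phi^2 + |\partial\phi|^2) \, e^{N r^{4/3}} \ud V_g < \infty$ for every $N \in \mathbb{N}$.
\end{itemize}

\subsection{Perturbations of Minkowski Space-time}

The first class of metrics is given by \eqref{metric} and the following condition.
\begin{itemize}
\item[\Mz] We have $\e > 0$, $r = r_*$, $K - 1 \in \mc{S}^\delta_2$, and $\delta \leq \delta_0 \e$.
Here $\delta_0 > 0$ is a small constant that depends only on the atlas.
\end{itemize}

\begin{theorem} \label{thm.zero}
Let $g$ satisfy \eqref{metric} and \Mz, and let $\omega > 0$.
Suppose that $\phi \in \mc{C}^2(\mc{D}_\omega)$ solves \eqref{wave} and that \Pd\ or \Pb\ holds.
Then $\phi \equiv 0$ on $\mc{D}_{\omega'}$ for some $\omega' \in (0,\omega)$, which depends only on $g$, $\e$ and $\omega$.
\end{theorem}

\begin{remark}
This is \cite[Theorems 2.3 and 2.4]{ASS}.
In the second of these, the bounds on $a^u, a^v$ are printed with $v, -u$ in place of $\vv, \uu$.
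Since $v$ and $u$ change sign on $\mc{D}_\omega$, we read them as $\vv, \uu$, which are the weights used in the proof there.
\end{remark}

\subsection{Positive Mass Space-times}

In the second class, $\delta$ is arbitrary.
\begin{itemize}
\item[\Mp] We have $\e = 0$ and $K = 1 - 2m/r$, where $m$ and $r$ are smooth positive functions on $\{u < 0 < v\}$.
The mass satisfies
\begin{equation} \label{mass}
m \geq m_{\min} > 0, \qquad |\partial_u m| + |\partial_v m| \lesssim r_*^{-2},
\end{equation}
and $|\partial_A m| \lesssim r_*$ wherever $f \leq 1$.
The radius satisfies
\begin{equation} \label{radius}
\Bigl( 1 + \frac{2m}{r} \Bigr) \ud r = [1 + O(r_*^{-2})] \ud v - [1 + O(r_*^{-2})] \ud u + \sum_A O(r_*^{-1}) \ud y^A,
\end{equation}
and $r$ lies between two positive constants on some level set $\{r_* = M\}$, $M > 0$.
\end{itemize}

\begin{theorem} \label{thm.mass}
Let $g$ satisfy \eqref{metric} and \Mp, and let $\omega > 0$.
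Suppose that $\phi \in \mc{C}^2(\mc{D}_\omega)$ solves \eqref{wave} and that \Pd\ or \Pb\ holds.
Then $\phi \equiv 0$ on $\mc{D}_{\omega'}$ for some $\omega' \in (0,\omega)$, which depends only on $g$ and $\omega$.
\end{theorem}

\begin{remark}
This contains \cite[Theorems 2.5 and 2.6]{ASS}, where it is also assumed that $|\partial_A m| \lesssim r_* f^\eta$ and $|\Box_g (m/r)| \lesssim f^{1+\eta}$.
The class includes the Schwarzschild and Kerr metrics of positive mass; see \cite[Appendix A]{ASS}.
\end{remark}

\subsection{Discussion of the Ideas}

We treat \eqref{wave} as an evolution equation in $s = -\frac12 \log f$.
Three choices keep the argument short.
\begin{itemize}
\item \emph{Normalization.}
We divide the equation by $g^{-1}(\ud s, \ud s)$.
The principal symbol then splits exactly as $X \otimes X + Q$, where $Xs = 1$ and $Q$ is tangent to the level sets of $s$.
Conjugating by a function of $s$ therefore produces no error terms.

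\item \emph{The density.}
In the natural units, first-order terms of size $r^{-1/2}$ are allowed, while the pseudo-convexity has size $r^{-1}$.
So we may change the volume density at relative order $r^{-1}$ for free.
A suitable change makes the first-order bulk term positive definite, which in \cite{ASS} is achieved by a zero-order multiplier.
In particular, no second derivatives of the metric appear.

\item \emph{Divergence form.}
The factor $K$ cancels from the density of the normalized operator.
Thus the conformal Laplacian is not needed, and the unknown $\phi$ is never rescaled.
\end{itemize}

\subsection{Outline of the Paper}

Section \ref{sec:model} introduces coordinates and notation.
Section \ref{sec:carleman} proves the Carleman estimate.
Section \ref{sec:proof} checks its hypotheses for both classes of metrics and deduces the theorems.

\section{The Model Space-time} \label{sec:model}

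\subsection{Hyperbolic Coordinates}

Define $s$, $\tau$ and $\rho$ by
\[
\uu = e^{s-\tau}, \qquad \vv = e^{s+\tau}, \qquad \rho := \uu + \vv = 2 e^s \cosh\tau = r_* + 2\e.
\]
Then $f = e^{-2s}$, and $\partial_s = -\uu \partial_u + \vv \partial_v$ generates dilations.
Note that $\partial_s \rho = \rho$ and $\rho \geq 2e^s$.
With $\so := \cosh^2\tau \, \g$, the Minkowski metric is
\[
-4 \, \ud u \ud v + r^2 \g = 4 e^{2s} \bigl[ \ud s^2 - \ud\tau^2 + (r/\rho)^2 \so \bigr], \qquad r = \rho - 2\e.
\]
For $\e = 0$, the bracket is the product of a line with de Sitter space.
For $\e > 0$, its spheres expand with $s$, at the rate $\partial_s \log(r/\rho) = 2\e/r$.
This expansion is the only source of positivity that we take from the geometry.
Positive mass has the same effect, because $\rho - r$ then grows like $\log\rho$.

\subsection{Notation for Error Terms}

We measure all tensors with the Riemannian metric
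\[
h := \ud s^2 + \ud\tau^2 + \so,
\]
and we write $D$ for its Levi-Civita connection.
For functions,
\begin{equation} \label{norm}
|\ud\varphi| \simeq \uu |\partial_u \varphi| + \vv |\partial_v \varphi| + \frac{e^s}{\rho} \sum_A |\partial_A \varphi|.
\end{equation}
For a tensor $T$ and a positive function $k$, we write $T = O_1(k)$ if $|T| + |DT| \lesssim k$ for large $s$.
We write $T = o_1(k)$ if $(|T| + |DT|)/k \to 0$ as $s \to \infty$, uniformly in $(\tau, y)$.
The symbols $O$ and $o$ refer to $|T|$ alone.

The fields $\partial_s$ and $\ud s$ are parallel, and
\[
D \ud\tau = \tanh\tau \, \so, \qquad
D \ud y^A = -\mathring{\Gamma}^A_{BC} \, \ud y^B \ud y^C - 2 \tanh\tau \, \ud\tau \ud y^A,
\]
where $\mathring{\Gamma}$ denotes the Christoffel symbols of $\g$.
Together with \eqref{norm}, this gives
\begin{equation} \label{basic}
\begin{gathered}
\ud\tau,\ \so,\ \ud \log\rho = O_1(1), \qquad \ud u,\ \ud v = O_1(\rho), \qquad \ud y^A = O_1(e^s/\rho), \\
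\varphi = O_1(\rho^{-k}) \quad \text{for } \varphi \in \mc{S}^\delta_k.
\end{gathered}
\end{equation}
By the Leibniz rule, these classes multiply in the obvious way.
Moreover, if $T = O_1(1)$ is a $2$-tensor with bounded inverse, and $T' = O_1(k)$ with $k = o(1)$, then
\begin{equation} \label{inverse}
(T + T')^{-1} = T^{-1} + O_1(k), \qquad \det(T + T') / \det T = 1 + O_1(k).
\end{equation}
The same holds with $o_1(k)$ in place of $O_1(k)$.

\section{The Carleman Estimate} \label{sec:carleman}

Let $\mc{U} := \{ s > s_0 \}$, with $s_0 \geq 1$, carry a smooth positive density $\ud\varpi$.
From now on, integrals and divergences are taken with respect to $\ud\varpi$.
Let $X$ be a vector field and $Q$ a symmetric contravariant $2$-tensor on $\mc{U}$, both of class $\mc{C}^1$, and put
\begin{equation} \label{P}
P w := X^2 w + (n-1) X w + \dv (Q \, \ud w).
\end{equation}
With $\mc{L}_X$ denoting the Lie derivative, we assume that
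\begin{gather}
X s = 1, \qquad Q(\ud s, \cdot) = 0, \label{split} \\
\dv X \geq 0, \qquad \Pi := (\dv X)(X \otimes X - Q) - \mc{L}_X Q \gtrsim \rho^{-1} h^{-1}, \label{positive}
\end{gather}
where the last inequality is one of quadratic forms.

Fix $\kappa \geq -1$ with $\kappa \neq 0$, and define
\[
F(s) := s + e^{\kappa s}, \qquad \mc{E}[w] := \rho^{-1} |\ud w|^2 + F' F'' w^2.
\]
Since $s \geq 1$ and $\rho \geq e^s$, we have
\begin{equation} \label{F}
\tfrac12 \leq F' \lesssim e^F, \qquad 0 < F'' \lesssim F' \lesssim \rho F'', \qquad F''' = \kappa F''.
\end{equation}
Implicit constants below never depend on the parameter $\lambda$.

\begin{proposition} \label{carleman}
Assume \eqref{split} and \eqref{positive}.
For all sufficiently large $\lambda$ and all compactly supported $w \in \mc{C}^2(\mc{U})$,
\begin{equation} \label{estimate}
\lambda \int e^{2\lambda F} \mc{E}[w] \lesssim \int e^{2\lambda F} (F')^{-1} |Pw|^2.
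\end{equation}
\end{proposition}

\begin{proof}
Let $\psi := e^{\lambda F} w$.
By \eqref{split}, conjugation by $e^{\lambda F}$ replaces $X$ by $X - \lambda F'$ and leaves the last term of \eqref{P} unchanged.
Hence
\[
e^{\lambda F} P w = X^2 \psi + \dv(Q \, \ud\psi) - B \, X\psi + W \psi,
\]
where
\[
B := 2\lambda F' - (n-1), \qquad W := \lambda^2 (F')^2 - \lambda F'' - (n-1) \lambda F'.
\]
Note that $W' = \lambda F'' (B - \kappa)$.
So \eqref{F} shows that, for large $\lambda$,
\begin{equation} \label{signs}
B \geq \lambda F', \qquad W \geq 0, \qquad W' \geq \lambda^2 F' F''.
\end{equation}

We multiply by $-2X\psi$ and integrate.
Since $\int X\varphi = -\int \varphi \dv X$ for compactly supported $\varphi \in \mc{C}^1$, we have
\begin{align*}
-2 \int X^2\psi \, X\psi &= \int (\dv X) (X\psi)^2, \\
-2 \int W \psi \, X\psi &= \int (W' + W \dv X) \psi^2, \\
-2 \int \dv(Q \, \ud\psi) \, X\psi &= 2 \int Q(\ud\psi, \ud (X\psi)) = -\int \bigl[ (\dv X) Q + \mc{L}_X Q \bigr] (\ud\psi, \ud\psi).
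\end{align*}
The last step uses $X[Q(\ud\psi, \ud\psi)] = (\mc{L}_X Q)(\ud\psi, \ud\psi) + 2 Q(\ud\psi, \ud(X\psi))$.
Summing,
\begin{equation} \label{identity}
-2 \int e^{\lambda F} Pw \, X\psi = \int \Bigl[ \Pi(\ud\psi, \ud\psi) + 2B (X\psi)^2 + (W' + W \dv X) \psi^2 \Bigr].
\end{equation}

The integrand on the left is at most $(\lambda F')^{-1} e^{2\lambda F} |Pw|^2 + \lambda F' (X\psi)^2$.
By \eqref{positive} and \eqref{signs}, it follows that
\[
\int \bigl[ \rho^{-1} |\ud\psi|^2 + \lambda^2 F' F'' \psi^2 \bigr] \lesssim \lambda^{-1} \int e^{2\lambda F} (F')^{-1} |Pw|^2.
\]
Finally, $e^{\lambda F} |\ud w| \leq |\ud\psi| + \lambda F' |\psi|$ and $\rho^{-1} F' \lesssim F''$.
Thus $e^{2\lambda F} \mc{E}[w]$ is bounded by a constant times the integrand on the left.
\end{proof}

\section{Proof of Theorems \ref{thm.zero} and \ref{thm.mass}} \label{sec:proof}

\subsection{The Metric in Hyperbolic Coordinates}

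Set $\sigma := (r/\rho)^2 \cosh^2\tau \, \gamma$ and $\beta := \sigma / K$.
Both are metrics on the level spheres of $(s,\tau)$, for large $s$.

\begin{lemma} \label{lem.metric}
Assume \eqref{metric}, and either \Mz\ or \Mp.
Then, for large $s$, we have $r \simeq \rho$ and
\begin{equation} \label{form}
g = 4 e^{2s} \bigl[ K (\ud s^2 - \ud\tau^2) + \sigma + o_1(\rho^{-1}) \bigr],
\end{equation}
where $K = 1 + o(1)$, $K = O_1(1)$ and $\sigma = \so + O_1(\rho^{-1/2})$.
Moreover, there is a constant $b > 0$ such that, for large $s$,
\begin{equation} \label{expansion}
\partial_s \beta \geq 2 b \rho^{-1} \beta.
\end{equation}
\end{lemma}

\begin{proof}
Let $q := \rho - r$.
Under \Mz, we have $q = 2\e$ and $K = 1 + O_1(\rho^{-2})$.
Under \Mp, where $\rho = r_*$, we claim that for large $s$,
\begin{equation} \label{gap}
q \simeq \log\rho, \qquad |\ud q| + |\ud K| \lesssim 1, \qquad |K - 1| + |\partial_s K| \lesssim \rho^{-1}.
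\end{equation}

To see this, first note that $m$ is bounded on $\{\rho \geq M\}$.
Indeed, we can integrate \eqref{mass} from the compact sphere $\{-u = v = M/2\}$, first along $\{\rho = M\}$ with $y$ fixed, and then along an orbit of $\partial_s$.
Next, parametrize these orbits by $\rho$, and write a dot for $\ud/\ud\rho$.
Then \eqref{radius} gives
\begin{equation} \label{ode}
(1 + 2m/r) \, \dot{r} = 1 + O(\rho^{-2}).
\end{equation}
Since $m \geq m_{\min}$, this implies $|\dot{r}/r| \lesssim 1$ for $\rho \geq M$.
We may therefore enlarge $M$, keeping $r \simeq 1$ on $\{\rho = M\}$, until the right-hand side of \eqref{ode} lies in $[\frac12, 2]$ for $\rho \geq M$.
Then $r$ increases along the orbits, so $m/r$ is bounded, $\dot{r} \simeq 1$ and $r \simeq \rho$.
Now
\[
\dot{q} = 2m \dot{r}/r + O(\rho^{-2}), \qquad 2m\dot{r}/r \simeq \rho^{-1},
\]
and integration gives $q \simeq \log\rho$ for large $\rho$.
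Finally, \Mp\ now yields
\[
\partial_u q,\ \partial_v q,\ \partial_A q = O(\rho^{-1}), \qquad \partial_u K,\ \partial_v K = O(\rho^{-2}), \qquad \partial_A K = O(1).
\]
The rest of \eqref{gap} follows from \eqref{norm}.

In both settings, then, $K$ is as stated and $r/\rho = 1 + O_1(\rho^{-1} \log\rho)$.
By \eqref{basic}, we have $\cosh^2\tau \, \gamma = \so + O_1(\rho^{-1})$, so $\sigma$ is as stated.
The first two terms of \eqref{metric} equal $4e^{2s} [K(\ud s^2 - \ud\tau^2) + \sigma]$.
By \eqref{basic} again, the remaining terms are
\[
O_1(\rho^{-3} \cdot \rho^2) + O_1(\rho^{-1} \cdot \rho \cdot e^s \rho^{-1}) = e^{2s} \, O_1(e^{-s} \rho^{-1}).
\]
This proves \eqref{form}.

It remains to prove \eqref{expansion}.
Since $|\partial_s \gamma_{AB}| \leq \delta \rho r_*^{-2}$, we have $\rho \, \partial_s \gamma \geq -C_0 \delta \gamma$ for large $s$, where $C_0$ depends only on the atlas.
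Also, $\partial_s \log(r/\rho) = (q - \partial_s q)/r$.
Hence
\[
\rho \, \partial_s \beta \geq \Bigl[ \frac{2\rho}{r} (q - \partial_s q) - \rho \, \partial_s \log K - C_0 \delta \Bigr] \beta.
\]
Let $s \to \infty$.
Under \Mz, the bracket tends uniformly to $4\e - C_0\delta$, which is positive if we take $\delta_0 := 1/C_0$.
Under \Mp, it tends uniformly to $+\infty$, by \eqref{gap}.
\end{proof}

From here on, the metric enters only through Lemma \ref{lem.metric}.

\subsection{Verification of the Assumptions of the Carleman Estimate}

Define
\begin{gather*}
\Lambda := g^{-1}(\ud s, \ud s), \qquad G := \Lambda^{-1} g^{-1}, \qquad X := G(\ud s, \cdot), \qquad Q := G - X \otimes X, \\
\ud\varpi := e^{-b/\rho} \, \ud V_h,
\end{gather*}
and let $P$ be the corresponding operator \eqref{P}.

\begin{lemma} \label{lem.operator}
For $s_0$ large enough, \eqref{split} and \eqref{positive} hold on $\mc{U}$.
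Moreover, $X, Q = O_1(1)$, $\ud\varpi \lesssim \ud V_g$, and every $w \in \mc{C}^2(\mc{U})$ satisfies
\begin{equation} \label{compare}
|Pw| \lesssim f^{-1} |\Box_g w| + \rho^{-\frac12} |\ud w|.
\end{equation}
\end{lemma}

\begin{proof}
Let $Q_0 := -\partial_\tau \otimes \partial_\tau + \beta^{-1}$, so that $Q_0 = O_1(1)$.
By \eqref{inverse} and \eqref{form},
\[
4 e^{2s} K g^{-1} = \partial_s \otimes \partial_s + Q_0 + o_1(\rho^{-1}).
\]
Therefore
\begin{equation} \label{XQ}
4 e^{2s} K \Lambda = 1 + o_1(\rho^{-1}), \qquad X = \partial_s + o_1(\rho^{-1}), \qquad Q = Q_0 + o_1(\rho^{-1}).
\end{equation}
In particular, $\Lambda > 0$ for large $s$, and \eqref{split} holds because $G(\ud s, \ud s) = 1$.

Since $\partial_s$ is parallel, $DX = o(\rho^{-1})$.
Hence
\begin{align*}
\dv X &= \tr DX - X(b/\rho) = b \rho^{-1} + o(\rho^{-1}), \\
\mc{L}_X Q &= D_X Q + O(|Q| \, |DX|) = \partial_s (\beta^{-1}) + o(\rho^{-1}).
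\end{align*}
Now \eqref{expansion} is equivalent to $-\partial_s (\beta^{-1}) \geq 2b \rho^{-1} \beta^{-1}$, so
\begin{align*}
\Pi &= b\rho^{-1} \bigl( \partial_s \otimes \partial_s + \partial_\tau \otimes \partial_\tau - \beta^{-1} \bigr) - \partial_s (\beta^{-1}) + o(\rho^{-1}) \\
&\geq b\rho^{-1} \bigl( \partial_s \otimes \partial_s + \partial_\tau \otimes \partial_\tau + \beta^{-1} \bigr) + o(\rho^{-1}).
\end{align*}
As $\beta = \so + o(1)$, the last line equals $b \rho^{-1} h^{-1} + o(\rho^{-1})$.
This proves \eqref{positive}.

Next, apply \eqref{inverse} to the bracket in \eqref{form}, with $T = K(\ud s^2 - \ud\tau^2) + \so$.
This gives
\[
\ud V_g = (2e^s)^{n+1} K \bigl[ 1 + O_1(\rho^{-\frac12}) \bigr] \ud V_h,
\]
so $\ud\varpi \lesssim \ud V_g$.
When we multiply by $\Lambda$, the factor $K$ cancels, by \eqref{XQ}:
\[
\Lambda \, \ud V_g = (2e^s)^{n-1} J \, \ud\varpi, \qquad J = 1 + O_1(\rho^{-\frac12}).
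\]
Since $\Lambda^{-1} \Box_g w$ is the divergence of $G \, \ud w$ with respect to $\Lambda \, \ud V_g$, we obtain
\begin{align*}
\Lambda^{-1} \Box_g w &= \dv(G \, \ud w) + (n-1) X w + G(\ud \log J, \ud w) \\
&= P w + (\dv X) X w + G(\ud \log J, \ud w).
\end{align*}
The last two terms are $O(\rho^{-1/2} |\ud w|)$, and $\Lambda \simeq f$.
This proves \eqref{compare}.
\end{proof}

\subsection{Unique Continuation}

Fix $s_0 \geq 1$ so large that both lemmas apply on $\mc{U}$ and $\mc{U} \subset \mc{D}_\omega$.
This choice does not involve $a^\alpha$, $V$ or $\phi$.
Take
\[
\kappa := -\min(1, 4\eta) \quad \text{in case } (\mathbf{P}_d), \qquad \kappa := \tfrac43 \quad \text{in case } (\mathbf{P}_b).
\]
In the first case, $F' \simeq 1$ and $F'' \gtrsim f^{2\eta}$.
In the second, $F' \simeq F'' \simeq f^{-2/3}$.
By \eqref{norm}, the bounds on the coefficients give, in either case,
\[
f^{-1} |a^\alpha \partial_\alpha \phi| \lesssim (F')^{\frac12} \rho^{-\frac12} |\ud\phi|, \qquad f^{-1} |V| \lesssim F' (F'')^{\frac12}.
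\]
Together with \eqref{wave} and \eqref{compare}, this yields
\begin{equation} \label{inequality}
(F')^{-1} |P\phi|^2 \lesssim \mc{E}[\phi].
\end{equation}
Furthermore, $e^F \lesssim r$ in the first case, and $F \lesssim r^{4/3}$ in the second.
Since $|\ud\phi| \lesssim r |\partial\phi|$ and $\ud\varpi \lesssim \ud V_g$, the decay hypothesis on $\phi$ implies
\begin{equation} \label{finite}
\int_{\mc{U}} e^{2\lambda F} (\phi^2 + |\ud\phi|^2) < \infty \qquad \text{for every } \lambda \geq 0.
\end{equation}

Let $s_1 := s_0 + 2$.
Choose a smooth function $\chi$ on $\mathbb{R}$ that equals $0$ on $(-\infty, s_0 + 1]$ and $1$ on $[s_1, \infty)$, and set
\[
\zeta_j := \chi(s) \, \chi(j - \log\rho), \qquad j \in \mathbb{N}.
\]
Each $\zeta_j$ has compact support in $\mc{U}$, and on any compact set $\zeta_j = \chi(s)$ for large $j$.
By \eqref{basic}, $|\ud\zeta_j| + |D \ud\zeta_j|$ is bounded uniformly in $j$.
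So is $|P\zeta_j|$, because $X, Q = O_1(1)$.
From
\begin{equation} \label{leibniz}
P(\zeta \phi) = \zeta P\phi + 2 G(\ud\zeta, \ud\phi) + \phi P\zeta,
\end{equation}
along with \eqref{F} and \eqref{inequality}, we therefore obtain, uniformly in $j$,
\[
\mc{E}[\zeta_j \phi] + (F')^{-1} |P(\zeta_j \phi)|^2 \lesssim e^{2F} (\phi^2 + |\ud\phi|^2).
\]
We apply Proposition \ref{carleman} to $\zeta_j \phi$ and let $j \to \infty$.
By \eqref{finite} and dominated convergence, \eqref{estimate} holds for $w = \chi(s) \phi$, with both sides finite.

Now split the right-hand side of \eqref{estimate} at $s = s_1$.
Using \eqref{inequality} and \eqref{leibniz}, and recalling that $F$ is increasing, we find
\[
\lambda \int_{\{s > s_1\}} e^{2\lambda F} \mc{E}[\phi] \leq C \int_{\{s > s_1\}} e^{2\lambda F} \mc{E}[\phi] + C e^{2\lambda F(s_1)} \int_{\{s_0 < s < s_1\}} (\phi^2 + |\ud\phi|^2),
\]
with $C$ independent of $\lambda$.
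Hence, for all large $\lambda$,
\[
(\lambda - C) \int_{\{s > s_1\}} \mc{E}[\phi] \leq C \int_{\{s_0 < s < s_1\}} (\phi^2 + |\ud\phi|^2) < \infty.
\]
Letting $\lambda \to \infty$ shows that $\phi \equiv 0$ on $\{s > s_1\}$.
This is the set $\mc{D}_{\omega'}$ with $\omega' = e^{-2s_1}$, so Theorems \ref{thm.zero} and \ref{thm.mass} are proved. \qed

\begin{remark}
The equation was used only through \eqref{inequality}.
The theorems thus also hold for the differential inequality $|\Box_g \phi| \leq \sum_\alpha |a^\alpha| |\partial_\alpha \phi| + |V| |\phi|$.
They extend to systems with scalar principal part, by summing \eqref{estimate} over the components.
\end{remark}

\end{document}
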